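\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bw}{\mathbf w}

\title{The Hawking and Penrose singularity theorems\\ for Finsler spacetimes below Lipschitz regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

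\begin{abstract}
We prove the Hawking and Penrose singularity theorems, weighted and unweighted, for $n$-dimensional Finsler spacetimes of horizontal regularity $W^{1,p}$, $p>43n$. The curvature is only required to satisfy the distributional energy conditions. For Lorentzian metrics, this gives Penrose's theorem in the Lipschitz class and below it, and Hawking's theorem below the Lipschitz class without any integrability of the curvature. The main step shows that an energy condition makes the arrival time of light almost concave in the emission time. This bounds the redshift along maximizers and excludes causal bubbling.
\end{abstract}

\tableofcontents

\section{Introduction}

A singularity theorem is physically convincing only if its conclusion cannot be avoided by a harmless loss of regularity. Graf \cite{Graf} proved the Hawking and Penrose theorems for $C^1$ Lorentzian metrics. Er\"os, Minguzzi, Ohanyan and Ohta \cite{EMOO} recently extended them to Lorentz--Finsler structures that are $C^1$ in the base point, namely to the class $C^{(1,3)}$ without weight and to $C^{(1,2)}$ with a $C^1$ measure.

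For Lorentzian metrics, more is known about Hawking's theorem. It holds for Lipschitz metrics by Calisti, Graf, Hafemann, Kunzinger and Steinbauer \cite{CGHKS}; see \cite{BS} for comparison theory in that class. Kunzinger, Reintjes, Steinbauer and Vega-Gonz\'alez \cite{KRSV} treat $W^{1,p}$ metrics, $p>2n$, whose Riemann tensor lies in $L^p$. Such metrics are $C^1$ in suitable coordinates. For Penrose's theorem under a distributional energy condition, $C^1$ is the best result known to us, and the Lipschitz case is raised in \cite{CGHKS}. The theorem for continuous spacetimes in \cite{CMM} assumes a synthetic energy condition instead.

There is a causal obstacle to going below Lipschitz regularity. The examples of Chru\'sciel and Grant \cite{CG} show that light cones can bubble, and push-up can fail, in $W^{1,p}$ for every $p<\infty$. We show that, for large $p$, the energy conditions themselves remove this obstacle.

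\begin{Definition}[Sobolev Finsler spacetimes]\label{df:main}
A positively homogeneous function $w$ on $TM\setminus\mathbf 0$ is of class $W^{(1,l),p}$ if, in every chart $U$, the map $x\mapsto w(x,\cdot)|_{S^{n-1}}$ belongs to
\[
C^0\bigl(U;C^{l+1}(S^{n-1})\bigr)\cap W^{1,p}_\loc\bigl(U;C^l(S^{n-1})\bigr).
\]
A \emph{weighted $W^{1,p}$ Finsler spacetime} $(M,L,\chi)$ consists of
\begin{itemize}
\item a time-oriented, $2$-homogeneous $L\in W^{(1,2),p}$ whose vertical Hessian $g_v$ has signature $(-,+,\dots,+)$;
\item a density $e^{\chi(x,v)}dx$, where $\chi\in W^{(1,1),p}$ is $0$-homogeneous.
\end{itemize}
We put $\tau:=\frac12\log|\det g_v|$ and $\Psi:=\tau-\chi$.
\end{Definition}

If $\chi$ is independent of $v$, the weight is a measure. The \emph{unweighted case} is $\chi=\tau$, which is allowed if $L\in W^{(1,3),p}$. Since $C^{(1,l)}\subseteq W^{(1,l),p}$, both settings of \cite{EMOO} are included. So is every Lorentzian metric in $W^{1,p}_\loc$, and in particular every locally Lipschitz one.

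We use the parameters of \cite{LMO}. Put $\bar n:=n-1$ in timelike statements and $\bar n:=n-2$ in null statements. Let $N\in(-\infty,n-\bar n]\cup[n,\infty]$, and let $\kappa\in\R$ satisfy
\[
c:=\frac1{\bar n}\Bigl(1-\kappa^2\frac{N-n}{N-n+\bar n}\Bigr)>0 .
\]
The fraction is $1$ for $N=\infty$. For $N=n-\bar n$ we require $\kappa=0$ and set $c=1/\bar n$. For $\beta>0$ and $K>-c\beta^2$, and for a causal curve $\gamma$, define
\[
T_{K,\beta}:=\int_\beta^\infty\frac{dz}{K+cz^2},\qquad
\varphi_\gamma(t):=\int_0^t e^{2(\kappa-1)\Psi(\dot\gamma)/\bar n}\,ds .
\]
In the unweighted case we take $N=n$, so that $c=1/\bar n$ and $\varphi_\gamma(t)=t$.

In the following theorems, $(M,L,\chi)$ is a weighted $W^{1,p}$ Finsler spacetime of dimension $n$, and
\[
p>43n .
\]
The curvature and expansion hypotheses are defined in Section \ref{sc:geo}, and geodesics in Definition \ref{df:geod}.

\begin{Theorem}[Hawking singularity theorem, version 1]\label{th:H1}
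Assume the timelike bound $K$. Let $M$ be globally hyperbolic with a $\beta$-contracting Cauchy hypersurface $\Sigma$. Then every $y\in I^+(\Sigma)$ is reached by a timelike geodesic maximizing the distance from $\Sigma$. Every unit speed $C^1$ timelike curve $\gamma$ maximizing the distance from $\Sigma$ satisfies $\varphi_\gamma\le T_{K,\beta}$. In particular, in the unweighted case or if $\kappa=1$, we have $\sup_M d_\Sigma\le T_{K,\beta}$.
\end{Theorem}

\begin{Theorem}[Hawking singularity theorem, version 2]\label{th:H2}
Assume the timelike bound $K$, and let $\Sigma$ be a compact $\beta$-contracting hypersurface. Then there is a future inextendible unit speed timelike geodesic $\gamma$, normal to $\Sigma$, with $\varphi_\gamma\le T_{K,\beta}$.
\end{Theorem}

\begin{Theorem}[Penrose singularity theorem]\label{th:P}
Let $n\ge3$ and assume the null energy condition. Let $M$ be globally hyperbolic with a noncompact Cauchy hypersurface, and let $S$ be $\beta$-trapped. Then $\partial I^+(S)$ contains a future inextendible null geodesic $\gamma$, starting at $S$ with velocity $V^+$ or $V^-$, such that $\varphi_\gamma\le1/(c\beta)$. In the unweighted case, its affine length is at most $(n-2)/\beta$.
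\end{Theorem}

\begin{Theorem}[Absence of bubbling]\label{th:push}
Assume a timelike bound, or assume $n\ge3$ and the null energy condition. If $x\le y\ll y'$ or $x\ll y\le y'$, then $x\ll y'$.
\end{Theorem}

The bounds are the sharp ones of the smooth theory. By Remarks \ref{rm:energy}, \ref{rm:exp} and \ref{rm:geod}, Theorems \ref{th:H1}--\ref{th:P} contain the six singularity theorems stated in the introduction of \cite{EMOO}. For Lipschitz metrics, the incomplete curves solve the geodesic equation in the sense of Filippov. The class of metrics is larger than those of \cite{CGHKS} and, for the same $p$, of \cite{KRSV}. For example, the wave $-2\,du\,dv-|y|^a dv^2+|dy|^2$, with $y\in\R^2$ and $1-2/p<a<1$, lies in $W^{1,p}_\loc$ and has $\Ric=\frac{a^2}2|y|^{a-2}dv^2\ge0$. It is not Lipschitz, and its curvature is not locally square integrable.

Our proof has three steps. First, mollification preserves the energy conditions up to an error that is small in $L^{p/2}$ (Section \ref{sc:app}). This is a commutator argument as in \cite{DL,Graf,CGHKS}. Second, we bound the velocities of maximizers uniformly in the mollification (Section \ref{sc:arr}). This is the main new step, and the only one that needs $p$ to be so large. Third, we show that long maximizers fill a set of small volume (Section \ref{sc:sing}). The use of volume in place of a single geodesic comes from \cite{GKOS,CGHKS}, and the integral estimate is that of Petersen and Wei \cite{PW}, whose theory was brought to Lipschitz spacetimes in \cite{BS}.

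\subsection{Notation and conventions}

The manifold $M$ is smooth and connected, and $\tilde g$ is a complete Riemannian metric on it. Volumes refer to $\tilde g$. We write $\nu:=n/p<1/43$ and $\alpha:=1-\nu$. Subscripts such as $L_{x^iv^l}$ denote partial derivatives. All estimates are local, and $C$ denotes constants that do not depend on the approximation parameters.

\subsection{Outlook}

The natural goal is the range $p>n$, and ultimately the continuous metrics of Geroch--Traschen class $W^{1,2}$. We do not reach it. The number $43$ comes from Lemma \ref{lm:step} and has not been optimized. We also do not recover the range $2n<p\le43n$ of \cite{KRSV}. As in \cite{EMOO}, the unweighted case needs an additional vertical derivative, although here only for $\tau$.

\section{The geometry of Sobolev Finsler spacetimes}\label{sc:geo}

\subsection{Causality}

Causal curves are locally Lipschitz and future directed. Timelike curves are piecewise $C^1$ with future timelike one-sided tangents, so the sets $I^\pm$ are open. We put $F:=\sqrt{-2L}$ and $\mathbf L(\gamma):=\int F(\dot\gamma)$. The distance $d(x,y)$ is the supremum of $\mathbf L$ over causal curves from $x$ to $y$, and $d_\Sigma:=\sup_{x\in\Sigma}d(x,\cdot)$. Global hyperbolicity means non-total imprisonment together with compactness of causal diamonds. A Cauchy hypersurface is met exactly once by each inextendible causal curve.

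We use charts $x=(x^0,\vec x)$ in which $\partial_0$ is future timelike and the future cone is
\begin{equation}\label{eq:H}
\{v^0\ge H(x,\vec v)\},\qquad C^{-1}|\vec v|\le H(x,\vec v)\le C|\vec v| .
\end{equation}
The function $H$ is $\alpha$-H\"older in $x$, and it is convex and $1$-homogeneous in $\vec v$. Its Hessian in $\vec v$ is positive definite transversally to $\vec v$.

We need two standard facts.
\begin{itemize}
\item[(F1)] Let $L_j\to L$ locally uniformly. Then $L_j$-causal curves, parametrized by $\tilde g$-arclength from convergent endpoints, subconverge locally uniformly to an $L$-causal curve. If their $\tilde g$-lengths diverge, the limit is inextendible. Lorentz--Finsler length is upper semicontinuous under this convergence \cite{Cone,Sae}.
\item[(F2)] Let $L$ be smooth. A causal curve from a spacelike submanifold to a point $y$ that is longest among such curves in an open set is, after reparametrization, a normal geodesic without focal points before $y$. This includes null curves \cite{Ray,LMO}.
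\end{itemize}

\subsection{Distributional curvature and energy conditions}

Let
\[
G^i:=g^{il}(v^jL_{x^jv^l}-L_{x^l}),\qquad N^i_j:=\tfrac12G^i_{v^j},\qquad \cS:=v^i\partial_{x^i}-G^i\partial_{v^i}.
\]
The weighted Ricci curvature is $\cR:=\Ric+\cS^2\Psi-(\cS\Psi)^2/(N-n)$. For $N=n$ we require $\cS\Psi=0$, so that $\cR=\Ric$. In that case $\cR$ does not change if $N$ is replaced by $N'>n$, while $c$ converges as $N'\downarrow n$. We may therefore assume $N\ne n$ in all proofs.

By the identities $N^i_i=\cS\tau$ and $\Ric=G^i_{x^i}-\cS^2\tau-N^i_kN^k_i$ (see \cite[Section 2]{EMOO}),
\[
\cR=\partial_{x^i}Y^i+Q,\qquad Y^i:=G^i-v^i\cS\chi,\qquad
Q:=G^k(\cS\chi)_{v^k}-N^i_kN^k_i-\frac{(\cS\Psi)^2}{N-n}.
\]
As functions of $x$, we have $Y\in L^p_\loc(C^1(S^{n-1}))$ and $Q\in L^{p/2}_\loc(C^0(S^{n-1}))$. Hence, for a nowhere vanishing local vector field $V\in W^{1,p}$, we can define the distribution
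\begin{equation}\label{eq:RV}
\cR(V):=\partial_i\bigl[Y^i(\cdot,V)\bigr]-Y^i_{v^k}(\cdot,V)\,\partial_iV^k+Q(\cdot,V).
\end{equation}
It depends continuously on $(L,\chi,V)$ and equals $\cR(x,V(x))$ for smooth data. It is therefore independent of the chart. For an unweighted Lorentzian metric it is $\Ric(V,V)$.

\begin{Definition}[Energy conditions]
The \emph{timelike bound $K$} holds if
\[
\cR(V)\ge Ke^{4(\kappa-1)\Psi(V)/\bar n}F(V)^2
\]
for all local future causal $V\in W^{1,p}$. The \emph{null energy condition} holds if $\cR(V)\ge0$ for all local future null $V\in W^{1,p}$.
\end{Definition}

\begin{Remark}[Comparison with conditions on $TM$]\label{rm:energy}
In \cite{EMOO}, $\cR$ is tested against densities on $TM$ supported in the timelike cone. For the null condition, it is required that $\cR\ge-o(1)$ as the support approaches the null cone. These conditions imply ours. Indeed, for smooth timelike $V$, testing against $\phi(x)\rho_\eps(v-V(x))$, with a mollifier $\rho_\eps$, yields $\langle\cR(V),\phi\rangle$ in the limit. Every causal $V\in W^{1,p}$ is a $W^{1,p}$-limit of smooth timelike fields.
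\end{Remark}

For smooth data we write $\cR=\cD+\mathcal B$, where
\begin{equation}\label{eq:D}
\cD:=\bigl(g^{il}+v^i\chi_{v^k}g^{kl}\bigr)\bigl(v^jL_{x^ix^jv^l}-L_{x^ix^l}\bigr)-v^iv^j\chi_{x^ix^j}.
\end{equation}
The remainder $\mathcal B$ is a quadratic form in $\partial_x(L,L_v,L_{vv},\chi,\chi_v)$. Its coefficients are continuous functions of $v$ and of the vertical derivatives of $L$ and $\chi$ up to orders $3$ and $2$, respectively.

\subsection{Contracting hypersurfaces and trapped surfaces}

In our regularity the expansion is defined only almost everywhere. As in \cite{CGHKS,KRSV}, we therefore bound it on a foliation. Let $f\in W^{2,p}_\loc$ be a submersion to $\R$ or $\R^2$ with spacelike level sets. Let $V$ be a future causal normal, so that $L_v(V)=\sum_a\mu_a\,df^a$. With the Chern connection $\Gamma^k_{ij}$ and the $g_V$-trace over $\ker df$, set
\[
\theta:=\sum_a\mu_a\operatorname{tr}\bigl(f^a_{x^ix^j}-\Gamma^k_{ij}(V)f^a_{x^k}\bigr),\qquad
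\theta_\kappa:=e^{2(1-\kappa)\Psi(V)/\bar n}\bigl(\theta-\cS\Psi(V)\bigr).
\]
These functions lie in $L^p_\loc$, and they are the usual expansions for smooth data.

\begin{Definition}[Expansion bounds]
A hypersurface $\Sigma$ is \emph{$\beta$-contracting} if it is the zero set of such a function $f$, defined near $\Sigma$, with $df>0$ on future causal vectors and $\theta_\kappa\le-\beta$ a.e.\ for the future unit normal.

A nonempty compact $S$ is \emph{$\beta$-trapped} if it is the zero set of such a map $f=(f^1,f^2)$, defined near $S$, with the following properties. At each point, $\ker df^2$ contains a future timelike vector on which $df^1>0$. The two future null normals, normalized by $L_v(V^\pm)\in-df^1+\R\,df^2$, satisfy $\theta_\kappa\le-\beta$ a.e.
\end{Definition}

\begin{Remark}[The case of continuous expansion]\label{rm:exp}
A $C^2$ spacelike hypersurface, or a $C^2$ spacelike surface with global null normals, has a $C^2$ defining map of this kind, obtained from a partition of unity. In the regularity of \cite{EMOO}, $\theta_\kappa$ is then continuous. So $\theta_\kappa<-\beta$ on $\Sigma$ implies that $\Sigma$ is $\beta$-contracting, and $\theta_\kappa^\pm<0$ on a compact $S$ implies that $S$ is $\beta$-trapped for some $\beta>0$.
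\end{Remark}

\section{Smooth approximations}\label{sc:app}

\subsection{Construction of the regularization}

In a chart, we regard $\bw=(L,\chi)$ as a $W^{1,p}$ map with values in $\B:=C^2(S^{n-1})\times C^1(S^{n-1})$. Fix a locally finite atlas of charts as in \eqref{eq:H} and a subordinate partition of unity $\zeta_a$. In chart $a$, let $\bw_{a,\eps}:=\bw*\rho_\eps$ be the mollification in $x$ only, with $\rho\ge0$. The pair $\sum_a\zeta_a\bw_{a,\eps}$ is of class $C^3\times C^2$ on $TM\setminus\mathbf 0$. Let $\bw_\eps=(L_\eps,\chi_\eps)$ be a smooth homogeneous pair within $\eps^2$ of it in that norm on the unit bundle. Over any given compact set, $\bw_\eps$ is a weighted Finsler spacetime for small $\eps$, and the vertical derivatives up to orders $3$ and $2$ converge uniformly.

Let $P_\eps(x)$ be $1$ plus the $L^p$-mean of $\|\partial_x\bw\|_\B$ over $B_{C\eps}(x)$. Then $P_\eps\le C\eps^{-\nu}$, and $P_\eps^p$ converges in $L^1_\loc$. By Morrey's inequality, the oscillation of $\bw$ on $B_\eps(x)$ is at most $C\eps P_\eps(x)$. Thus, on unit vectors and in any chart,
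\begin{equation}\label{eq:bounds}
\eps^{-1}\|\bw_\eps-\bw\|_\B+\|\partial_x\bw_\eps\|_\B+\eps\bigl|\partial_x^2(L_\eps,\partial_vL_\eps,\chi_\eps)\bigr|\le CP_\eps .
\end{equation}
Call $x$ \emph{good} if it is an $L^p$-Lebesgue point of $\partial_x\bw$. Almost every point is good. At a good point $\bw$ is differentiable, again by Morrey's inequality, and
\begin{equation}\label{eq:good}
\|\bw_\eps-\bw\|_\B=O(\eps),\qquad \|\partial_x\bw_\eps-\partial_x\bw\|_\B\to0,\qquad
\eps\,\partial_x^2(L_\eps,\partial_vL_\eps,\chi_\eps)\to0 .
\end{equation}
The same statements hold for each $\bw_{a,\eps}$. In its own chart, the statements on second derivatives even hold for $\|\partial_x^2\bw_{a,\eps}\|_\B$.

\subsection{Convergence of Ricci curvature}

\begin{Proposition}[Approximation of energy conditions]\label{pr:app}
Let $\mathcal K$ be continuous and $2$-homogeneous. Suppose that $\cR(V)\ge\mathcal K(V)$ for all local future causal (resp.\ null) $V\in W^{1,p}$. Then $\cR[\bw_\eps]\ge\mathcal K-E_\eps$ on $\tilde g$-unit future $L_\eps$-causal (resp.\ $L_\eps$-null) vectors, where the functions $E_\eps\ge0$ on $M$ satisfy
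\[
E_\eps\le CP_\eps^2\le C\eps^{-2\nu},\qquad E_\eps\to0\ \text{ in }L^{p/2}_\loc .
\]
\end{Proposition}

\begin{proof}
Let $E_\eps$ be the least such function. We show that $E_\eps(x)\to0$ at each good point $x$. The same computation, with \eqref{eq:bounds} in place of \eqref{eq:good} and with each quadratic term simply estimated, gives $E_\eps\le CP_\eps^2$ everywhere. Vitali's theorem then completes the proof.

Let $\cD_x[\bw']$ denote \eqref{eq:D} at $x$, with coefficients taken from $\bw$ and second derivatives taken from $\bw'$. By \eqref{eq:good}, uniformly on unit vectors at $x$,
\begin{equation}\label{eq:lin}
\cR[\bw']=\cD_x[\bw']+\mathcal B[\bw]+o(1)\qquad\text{for }\bw'=\bw_\eps\text{ or }\bw_{a,\eps}.
\end{equation}
Since $\sum_a\zeta_a=1$, \eqref{eq:good} also gives $\cD_x[\bw_\eps]=\sum_a\zeta_a\cD_x[\bw_{a,\eps}]+o(1)$. Hence $\cR[\bw_\eps]=\sum_a\zeta_a\cR[\bw_{a,\eps}]+o(1)$. It remains to bound $\cR[\bw_{a,\eps}]$ in its own chart.

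Let $v$ be a unit $L_\eps$-causal (resp.\ null) vector at $x$. The field
\[
V(y):=v+\bigl(H(y,\vec v)-H_\eps(x,\vec v)\bigr)\partial_0
\]
is $L$-causal (resp.\ null), of class $W^{1,p}$, and differentiable at $x$, uniformly in $v$. We have $V(x)-v=O(\eps)$. Since $\eps\|\partial_x^2\bw_{a,\eps}\|_\B\to0$, replacing $v$ by $V(x)$ changes $\cR[\bw_{a,\eps}]$ by $o(1)$.

Write $Y^i(y,V(y))=\mathsf a^{ij}(y)[\partial_j\bw(y)]$ with $\mathsf a^{ij}(y)\in\B^*$. Then $\|\mathsf a(y)-\mathsf a(x)\|\le C\|\bw(y)-\bw(x)\|_\B$. By \eqref{eq:RV},
\begin{align*}
\cR(V)*\rho_\eps(x)={}&\cD_x[\bw_{a,\eps}](V(x))+\bigl(Q-Y^i_{v^k}\partial_iV^k\bigr)*\rho_\eps(x)\\
&+\int\bigl(\mathsf a^{ij}(y)-\mathsf a^{ij}(x)\bigr)[\partial_j\bw(y)]\,\partial_i\rho_\eps(x-y)\,dy .
\end{align*}
In the integral we may replace $\partial_j\bw(y)$ by $\partial_j\bw(x)$, because $x$ is good. The integral therefore tends to $\partial_{y^i}\bigl(\mathsf a^{ij}(y)[\partial_j\bw(x)]\bigr)|_{y=x}$. The part of this derivative that contains $\partial V$ cancels $Y^i_{v^k}\partial_iV^k$. The rest, together with $Q$, is $\mathcal B[\bw]$. Comparing with \eqref{eq:lin}, we obtain
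\[
\cR[\bw_{a,\eps}](v)=\cR(V)*\rho_\eps(x)+o(1)\ge\mathcal K(v)-o(1). \qedhere
\]
\end{proof}

We will also use the pairs $(L_{\eps,\sigma},\chi_\eps)$, where $L_{\eps,\sigma}:=e^{-2\sigma\psi}L_\eps$ for a fixed smooth $\psi\ge0$ and $\sigma\in[0,1]$. This modification keeps the cones and adds $\sigma(2L_\eps\, g_\eps^{-1}d\psi-2\,d\psi(v)v)$ to $G$. It therefore changes $\cR$ by $O(\sigma P_\eps)$.

Finally, we approximate a defining map $f$ in $W^{2,p}_\loc$ by smooth maps $f_\eps$. The expansion is linear in $(\partial^2f,\partial_x\bw)$ with continuous coefficients. So the weighted expansion $\theta_{\kappa,\eps}$ of $f_\eps$ with respect to $\bw_\eps$ satisfies
\begin{equation}\label{eq:iota}
\iota_\eps:=(\theta_{\kappa,\eps}+\beta)_+\to0\quad\text{in }L^p_\loc .
\end{equation}
For $L_{\eps,\sigma}$, the corresponding excess is at most $C(\iota_\eps+\sigma)$.

\section{Arrival times and causality}\label{sc:arr}

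We treat two families of structures on a coordinate box in $\R^m$, $m\ge3$.
\begin{itemize}
\item Under the null energy condition: $L$ and $L_\eps$, with $m=n$.
\item Under a timelike bound: $L+\frac12\dot z^2$ and $L_{\eps,\sigma}+\frac12\dot z^2$ on $M\times\R$, with $m=n+1$.
\end{itemize}
The product construction is the one used in \cite{Cone}. The product structures are regular near their causal cones, which is all we need. Their null vectors project to causal vectors of $M$. A maximizer in $M$, lifted by letting $z$ be its Lorentz--Finsler arclength, is achronal.

Let $H$ describe the cone of any of these structures, as in \eqref{eq:H}. For every small $\eta>0$, there is a smooth pair $(L',\chi')$ such that, with $\Lambda:=C_0\eta^{-\nu}$ and on unit vectors,
\begin{equation}\label{eq:tame}
\begin{gathered}
|H'-H|\le\Lambda\eta,\qquad |\partial_x(L',L'_v,L'_{vv},\chi',\chi'_v)|\le\Lambda,\qquad |\partial_x^2(L',L'_v,\chi')|\le\Lambda/\eta,\\
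\cD[L',\chi']\ge-\Lambda^2\ \text{ on future $L'$-null vectors}.
\end{gathered}
\end{equation}
Indeed, take the approximation with parameter $\max(\eta,\eps)$, where $\eps=0$ for $L$ itself, and use \eqref{eq:bounds} and Proposition \ref{pr:app}. The constant $C_0$, the vertical derivatives of $L'$ and $\chi'$ up to orders $3$ and $2$, and the inverse of $g'$ are bounded independently of $\eta,\eps,\sigma$.

For nearby $a,b\in\R^{m-1}$, the \emph{arrival time} $A_{ab}(s)$ is the least $s'$ such that a causal curve in the box joins $(s,a)$ to $(s',b)$. A curve attaining it is called \emph{optimal}. Optimal curves exist by (F1). They have Euclidean length at most $C|a-b|$. The function $A_{ab}$ is nondecreasing, and $0\le A_{ab}(s)-s\le C|a-b|$. All points below range over a compact part of the box.

\subsection{Almost concavity of the arrival time}

The idea is to average over sideways translates of an optimal curve. The energy condition in the direction of the curve shows that averaging causes almost no delay. The energy condition in a nearby null direction shows that the average is almost concave in the emission time.

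\begin{Lemma}[One step]\label{lm:step}
For small $\eta$, put
\[
\lambda:=(\Lambda\eta)^{1/42},\qquad \ell:=\lambda^{12}/\Lambda,\qquad U:=\lambda^{41}/\Lambda .
\]
Let $|a-b|\le\ell$ and $A=A_{ab}$. For each $s$ there is $k\in\R$ such that, for $|u|\le2U$,
\[
A(s+u)-A(s)\le ku+C\lambda^{13}U,\qquad |A(s+u)-A(s)-u|\le C\lambda^{12}U .
\]
\end{Lemma}

\begin{proof}
By Gronwall's inequality, the arrival times of $H$ and $H'$ differ by at most $C\ell\Lambda\eta=C\lambda^{13}U$. So it suffices to treat $(L',\chi')$, and we drop the primes. The second estimate follows from Gronwall's inequality as well.

Move $(s,a)$ to the origin and dilate $x$ by $\Lambda$. Then the first $x$-derivatives in \eqref{eq:tame} are at most $1$, the second ones are at most $\lambda^{-42}$, and $\cD\ge-1$. We must show that
\begin{equation}\label{eq:goal}
A(u)\le A(0)+ku+C\lambda^{54}\qquad\text{for }|u|\le2\lambda^{41}.
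\end{equation}

Let $\gamma:[0,l]\to\R^m$ be optimal for $A(0)$. By (F2) it is a null geodesic. We parametrize it affinely, with $v:=\dot\gamma(0)$ a unit vector. Since $|\ddot\gamma|\le C$, we have $l=O(\lambda^{12})$ and $\dot\gamma-v=O(\lambda^{12})$. If $l\le2\lambda^{18}$, Gronwall's inequality gives \eqref{eq:goal} with $k=1$. So assume $l>2\lambda^{18}$.

Put $\xi:=-L_v(0,v)$ and $\mu:=\xi(\partial_0)\asymp1$. Choose $g_v$-orthonormal vectors $e_1,\dots,e_{m-2}$ in $\ker\xi$. Then
\[
\ker\xi=\operatorname{span}(v,e_1,\dots,e_{m-2}),\qquad g_v^{-1}=\sum_Ie_I\otimes e_I+v\otimes v'+v'\otimes v
\]
for a bounded vector $v'$. Let $Z$ be a random vector in the span of the $e_I$, with a fixed smooth radial density supported in the unit ball. Set $r:=\lambda^{36}$ and
\[
\mathcal J(y):=\int_0^lL(\gamma+y,\dot\gamma)\,dt,\qquad \bar{\mathcal J}(u):=\E\,\mathcal J(rZ+u\partial_0).
\]

\emph{Step 1: Tangential derivatives.}
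Let $X$ be a future null vector at the origin, close to $v$. Extend it to the null field $\tilde X(x):=(H(x,\vec X),\vec X)$. For $w\in\{L,L_{v^j},\chi\}$ and $|y|\le Cr$, consider the symmetric form
\[
W_w(e,e'):=e^ie'^j\int_0^lw_{x^ix^j}\bigl(\gamma+y,\tilde X(\gamma+y)\bigr)\,dt .
\]
Clearly $W_w=O(\lambda^{-30})$. Up to $O(1)$, the integrand is the $x^i$-derivative of the bounded function $w_{x^j}(x,\tilde X(x))$. Replacing $v$ by $\dot\gamma$ and integrating in $t$, we find
\begin{equation}\label{eq:tan1}
W_w(v,\cdot)=O(1+\lambda^{12}\lambda^{-30})=O(\lambda^{-18}).
\end{equation}
Let $\overline W_w$ be the expectation of $W_w$ for $y=rZ+u\partial_0$. Integration by parts in $Z$ gives $\overline W_w(e_I,\cdot)=O(l/r)=O(\lambda^{-24})$. Together with \eqref{eq:tan1}, this yields
\begin{equation}\label{eq:tan2}
\overline W_w=\mu^{-2}\,\overline W_w(\partial_0,\partial_0)\;\xi\otimes\xi+O(\lambda^{-24}).
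\end{equation}
We will integrate the inequality $\cD(x,\tilde X(x))\ge-C$ along $\gamma+y$. In doing so, we may freeze the coefficients in \eqref{eq:D} at $(0,X)$, at a cost of $O(\lambda^{12}\lambda^{-30})=O(\lambda^{-18})$.

\emph{Step 2: Averaging causes almost no delay.}
Take $X=v$. By \eqref{eq:tan1} and the formula for $g_v^{-1}$, the integral of $\cD$ is $-\sum_IW_L(e_I,e_I)+O(\lambda^{-18})$. Replacing $\tilde X$ by $\dot\gamma$ in $W_L$ also costs $O(\lambda^{-18})$. Hence $\sum_I\partial_{e_I}^2\mathcal J\le C\lambda^{-18}$ for $|y|\le Cr$. Since $\mathcal J(0)=0$, the mean value inequality gives
\begin{equation}\label{eq:mean}
\bar{\mathcal J}(0)\le Cr^2\lambda^{-18}=C\lambda^{54}.
\end{equation}

\emph{Step 3: The average is almost concave.}
Now take the null vector $X=v+\lambda^2e_1+O(\lambda^4)\partial_0$. Expanding $L(0,X)=0$ gives $\xi(X)=\frac12\lambda^4+O(\lambda^6)$. Put $\xi^\sharp:=g_X^{-1}\xi$ and
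\[
\varpi:=L_v(0,X)-L_v(0,v)=g_X(X-v,\cdot)+O(\lambda^4).
\]
Then $\xi=\varpi-g_X(X,\cdot)$ and $\varpi(X)=\xi(X)$. Therefore
\[
\xi^\sharp=-X+O(\lambda^2),\qquad \xi(\xi^\sharp)=-2\xi(X)+g_X^{-1}(\varpi,\varpi)=O(\lambda^6).
\]
Abbreviate $[w]:=\overline W_w(\partial_0,\partial_0)$. By \eqref{eq:D} and \eqref{eq:tan2}, the expected integral of $\mu^2\cD$ is
\[
\xi(X)\,\xi^{\sharp j}[L_{v^j}]-\xi(\xi^\sharp)[L]-\xi(X)\,\chi_{v^j}\xi^{\sharp j}[L]+O\bigl(\xi(X)^2\lambda^{-30}\bigr)+O(\lambda^{-24}).
\]
Homogeneity gives $X^j\chi_{v^j}=0$ and $X^j[L_{v^j}]=2[L]+O(\lambda^{-18})$. So this expression equals $-2\xi(X)[L]+O(\lambda^{-24})$. As it is bounded below, we get $[L]\le C\lambda^{-28}$. Replacing $\tilde X$ by $\dot\gamma$ costs $O(\lambda^2\lambda^{-30})$, so $\bar{\mathcal J}''\le C\lambda^{-28}$. With \eqref{eq:mean},
\begin{equation}\label{eq:conc}
\bar{\mathcal J}(u)\le\bar{\mathcal J}'(0)u+C\lambda^{54}\qquad\text{for }|u|\le2\lambda^{41}.
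\end{equation}

\emph{Step 4: Competitors.}
Let $\zeta$ vanish at $0$ and $l$, equal $1$ on the middle interval $[\lambda^{18},l-\lambda^{18}]$, and be linear on the two end intervals. Put $y(t):=r\zeta(t)Z+u\partial_0$. Determine $\Delta(t)$, with $\Delta(0)=0$, by requiring $\gamma+y+\Delta\partial_0$ to be future null. This curve shows that $A(u)\le A(0)+u+\Delta(l)$.

By Gronwall's inequality, $\Delta=O(r)$. Moreover, $\dot\Delta=O(r)$ on the middle interval, and $\dot y,\dot\Delta=O(\lambda^{18})$ on the end intervals. On the end intervals, Taylor expansion of the null condition gives
\[
L_v(\gamma,\dot\gamma)(\dot y+\dot\Delta\partial_0)=O(\lambda^{36}).
\]
The quantity $L_v(\gamma,\dot\gamma)Z$ is $O(\lambda^{12})$ and has mean zero. So $\dot\Delta=O(\lambda^{30})$ and $\E\dot\Delta=O(\lambda^{36})$ there. It follows that $\Delta=O(\lambda^{48})$ throughout. On the middle interval, the null condition now gives
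\[
\mu\dot\Delta=L(\gamma+y,\dot\gamma)+O(\lambda^{48}).
\]
The end intervals contribute $O(\lambda^{18}r)$ to $\bar{\mathcal J}$. Hence $\E\Delta(l)=\mu^{-1}\bar{\mathcal J}(u)+O(\lambda^{54})$, and \eqref{eq:conc} implies \eqref{eq:goal}.
\end{proof}

Both $U$ and $\ell$ are constant multiples of positive powers of $\eta$. We may thus regard $\ell$ and $\lambda$ as functions of $U$. A direct calculation gives
\begin{equation}\label{eq:gain}
\lambda^{13}=\ell\,\Lambda\lambda=C\,\ell(U)\,U^\omega,\qquad \omega:=\frac{1-43\nu}{41+\nu}>0 .
\end{equation}
This is where the hypothesis $p>43n$ is used.

\begin{Proposition}[Redshift estimate]\label{pr:red}
For $|a-b|$ small, all difference quotients of $A=A_{ab}$ lie within $C|a-b|^{\omega/4}$ of $1$. For small $u>0$,
\begin{equation}\label{eq:three}
A(s+u)-A(s)\le(1+Cu^{\omega/2})\bigl(A(s)-A(s-u)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
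Let $\gamma$ be optimal for $A(s)$. We choose successive points $(s_j,a_j)$ on $\gamma$, starting from $(s,a)$, and numbers $u_j^\pm$, starting from $u_0^\pm=u$. At step $j$, put $U_j:=u_j^-$. Advance along $\gamma$ by spatial arclength $\ell(U_j)$, or to its end. With $A_j:=A_{a_ja_{j+1}}$ and $\lambda_j:=\lambda(U_j)$, set
\[
u_{j+1}^-:=A_j(s_j)-A_j(s_j-u_j^-),\qquad \frac{u_{j+1}^+}{u_{j+1}^-}:=(1+C\lambda_j^{13})\frac{u_j^+}{u_j^-}.
\]
Suppose that $u_j^+\le2u_j^-$. Lemma \ref{lm:step} gives $u_{j+1}^-\ge U_j/2$ and $ku_j^-\le u_{j+1}^-+C\lambda_j^{13}U_j$. Applying it to $u_j^+$, we obtain $A_j(s_j+u_j^+)-A_j(s_j)\le u_{j+1}^+$, if the constant in the definition is large enough. Since $A_j(s_j)\le s_{j+1}$, induction shows that
\begin{equation}\label{eq:reach}
A_{aa_j}(s\pm u)\le s_j\pm u_j^\pm .
\end{equation}
In particular, $U_j\le s_j-s+u\le C|a-b|+u$. By \eqref{eq:gain}, $\sum_j\lambda_j^{13}\le CU_*^\omega$, where $U_*:=\sup_jU_j$. So the condition $u_j^+\le2u_j^-$ persists if $u$ and $|a-b|$ are small.

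If the construction reaches the end of $\gamma$, then \eqref{eq:reach} gives
\begin{equation}\label{eq:pre}
A(s+u)-A(s)\le(1+CU_*^\omega)\bigl(A(s)-A(s-u)\bigr).
\end{equation}
Otherwise $u_j^\pm\to0$. Then \eqref{eq:reach} and (F1) give $A(s+u)\le A(s)$, and \eqref{eq:pre} holds trivially.

Let $\mathsf q^\pm(u):=|A(s\pm u)-A(s)|/u$. Suppose that \eqref{eq:pre} holds at scale $u$, at all base points, with factor $1+\epsilon$. Applying it at $s\pm u$ gives
\begin{equation}\label{eq:dyad}
\mathsf q^-(u)\le(1+\epsilon)\,\mathsf q^-(2u),\qquad \mathsf q^+(2u)\le(1+\epsilon)\,\mathsf q^+(u).
\end{equation}
If $|a-b|\le CR^2$, then $\mathsf q^\pm(R)=1+O(R)$. Fix a small $R$, so that $1+\epsilon\le\sqrt2$ at all scales $u\le R$. Iterating \eqref{eq:dyad} shows that $A$ is strictly increasing and that $A(s)-A(s-u)\le Cu^{1/2}$.

These conclusions also hold for the pairs $(a,a_j)$ and $(a_j,b)$. Strict monotonicity of $A_{a_jb}$ and optimality of $\gamma$ force $s_j=A_{aa_j}(s)$. So \eqref{eq:reach} gives
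\[
U_j\le A_{aa_j}(s)-A_{aa_j}(s-u)\le Cu^{1/2},
\]
and \eqref{eq:pre} becomes \eqref{eq:three}.

Finally, iterate \eqref{eq:dyad} again, with $\epsilon=Cu^{\omega/2}$ and $R=|a-b|^{1/2}$. At all scales $2^{-j}R$ and all base points, we get $\mathsf q^-\le1+CR^{\omega/2}$ and $\mathsf q^+\ge1-CR^{\omega/2}$. By subdivision and monotonicity, these bounds hold for all difference quotients.
\end{proof}

\subsection{Push-up and geodesics}

\begin{proof}[Proof of Theorem \ref{th:push}]
We first show that $(s,a)\ll(A_{ab}(s)+\epsilon,b)$ for every $\epsilon>0$. Fix a small $h>0$ and start at $(s_0,a_0)=(s,a)$. From $(s_j,a_j)$, follow an optimal curve towards the line over $b$ for $x^0$-time $h$, or to its end. Let $(s',a_{j+1})$ be the point reached, and put $s_{j+1}:=s'+Ch^{1+\alpha}$.

By convexity and H\"older continuity of $H$, the straight segment from $(s_j,a_j)$ to $(s_{j+1},a_{j+1})$ is timelike. By Proposition \ref{pr:red},
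\[
A_{a_{j+1}b}(s_{j+1})\le A_{a_jb}(s_j)+2Ch^{1+\alpha}.
\]
The remaining time $A_{a_jb}(s_j)-s_j$ decreases by at least $h/2$ at each full step. So we arrive after $O(1/h)$ steps, with total delay $O(h^\alpha)$. This proves the claim.

Let $x,y$ be joined by a short causal curve in the box. The claim gives $x\ll y+\epsilon\partial_0$. Since $A_{ab}$ is strictly increasing, it also gives $x-\epsilon\partial_0\ll y$. As $I^\pm$ are open, push-up holds along short causal curves, and hence along all causal curves by subdivision. Under a timelike bound, this proves push-up in $M\times\R$, and we project to $M$.
\end{proof}

Assume a timelike bound, and let $0\le z<d(x,y)$. A causal curve from $x$ to $y$ of length greater than $z$ lifts to a causal curve from $(x,0)$ to $(y,z)$ with a timelike tangent at some point. Push-up gives $(x,0)\ll(y,z)$. Consequently,
\begin{equation}\label{eq:lsc}
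\text{where $d>0$, it is the supremum of $\mathbf L$ over timelike curves,}
\end{equation}
and $d$ and $d_\Sigma$ are lower semicontinuous.

\begin{Corollary}[Regularity and compactness of maximizers]\label{cr:cpt}
For each structure of this section, a causal curve that is achronal in the box is $C^{1,\alpha/2}$ in spatial arclength, with uniform bounds. For the smooth structures, in an affine parametrization, $\log|\dot\gamma|$ is also uniformly H\"older in spatial arclength.
\end{Corollary}

\begin{proof}
By push-up, short subarcs are optimal. We freeze coefficients, as in \cite{LLS}. Consider a subarc of spatial length $l$ starting at $x$. Comparison with the null curve over its spatial chord shows that the curve is null and that
\[
\int H(x,\dot{\vec\gamma})\le H\Bigl(x,\int\dot{\vec\gamma}\Bigr)+Cl^{1+\alpha}.
\]
For unit vectors $e,e_*$ we have $H(x,e)-H_{\vec v}(x,e_*)e\ge C^{-1}|e-e_*|^2$. Taking for $e_*$ the direction of the chord gives $\int|\dot{\vec\gamma}-e_*|^2\le Cl^{1+\alpha}$. Campanato's criterion proves the first claim.

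In the smooth case, let $\mathcal E:=-L_{v^0}(\dot\gamma)\asymp|\dot\gamma|$. The geodesic equation gives
\[
(\log\mathcal E)'=L_{x^0}/L_{v^0}=-H_{x^0}.
\]
Lift the spatial path of $\gamma|_{[t,t']}$ to null curves with varying emission times. Their arrival time is a differentiable function that touches $A_{ab}$ from above. At the point of contact, its derivative is
\[
\exp\int H_{x^0}=\mathcal E(t)/\mathcal E(t').
\]
By Proposition \ref{pr:red}, this ratio is $1+O(|a-b|^{\omega/4})$.
\end{proof}

Consider maximizing geodesics of the approximations that have bounded $\tilde g$-length and initial velocities in a compact subset of $TM\setminus\mathbf 0$. By the corollary, they have bounded affine length and velocities in a compact subset of $TM\setminus\mathbf 0$, and they are precompact in $C^1$. The same estimates pass to their limits.

\begin{Definition}[Geodesics]\label{df:geod}
A \emph{causal geodesic} of $L$ is a causal curve which, on each compact parameter interval, is a $C^1$-limit of affinely parametrized, locally maximizing causal geodesics of $L_{\eps_j}$, for some sequence $\eps_j\to0$.
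\end{Definition}

\begin{Remark}[Meaning of the parameter]\label{rm:geod}
Where $L\in C^{(1,2)}$, we have $G_\eps\to G$ locally uniformly, so geodesics are $C^2$ solutions of $\ddot\gamma=-G(\dot\gamma)$. Where $\partial_x\bw$ is bounded, $G_\eps$ is within $o(1)$ of a convex combination of nearby values of $G$, so geodesics are Filippov solutions. In general, $L(\dot\gamma)$ is constant, so timelike geodesics are parametrized proportionally to proper time.

Affine parameters of null curves are delicate in low regularity \cite{BGG}. The parameter in Theorem \ref{th:P} is tied to the causal relation of $L$ by the redshift law. For $t<t'$ close and small $u$ of either sign,
\[
\gamma(t)+u\partial_0\ \le\ \gamma(t')+\Bigl(\frac{\mathcal E(t)}{\mathcal E(t')}\,u+C|u|^{1+\omega/2}\Bigr)\partial_0 .
\]
For $L_\eps$ this follows from \eqref{eq:three}, \eqref{eq:dyad} and the preceding proof. It passes to the limit by (F1).
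\end{Remark}

\section{Singularity theorems}\label{sc:sing}

\subsection{Quantitative focusing}

Consider a smooth weighted structure and a hypersurface $\Gamma$. For $x\in\Gamma$, let $\gamma_x$ be one of the following:
\begin{itemize}
\item the future unit speed geodesic normal to $\Gamma$, if $\Gamma$ is spacelike;
\item the null geodesic with initial velocity $V^\pm(x)$, if $\Gamma$ is a level set of $f^2$. Here we count $\Gamma$ twice and take $K=0$.
\end{itemize}
Put $\Phi(x,t):=\gamma_x(t)$ and $q:=n+1$.

\begin{Proposition}[Volume of long maximizers]\label{pr:vol}
Let $b:\Gamma\to[0,C_1]$ be Borel, and let $\Phi$ be an injective immersion on $\Omega:=\{0<t<b(x)\}$. Suppose that the velocities on $\Omega$ lie in a compact set $\mathcal C\subseteq TM\setminus\mathbf 0$, on which $|\Psi|+|\chi|\le C_1$. Suppose that, for functions $E,\iota\ge0$,
\[
\cR(\dot\gamma_x)\ge Ke^{4(\kappa-1)\Psi(\dot\gamma_x)/\bar n}-E(\gamma_x),\qquad \theta_\kappa(x)\le-\beta+\iota(x).
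\]
Then, for $T'>T_{K,\beta}$,
\[
\operatorname{vol}\bigl\{\Phi(x,t):t\le b(x),\ \varphi_{\gamma_x}(t)>T'\bigr\}
\le C\Bigl(\int_{\Phi(\Omega)}E^q+\int_{\{b>0\}}\iota^{2q-1}\Bigr).
\]
The constant depends only on $\mathcal C,C_1,T'$ and $n,N,\kappa,K,\beta$.
\end{Proposition}

\begin{proof}
Let $h(x,t)$ be the Jacobian of $\Phi$ with respect to $e^{\chi(\dot\gamma_x)}dx$. It is comparable to the $\tilde g$-Jacobian, and $h(x,0)\le C$. We have $\partial_t\log h=\theta-\cS\Psi$. Thus $\Theta:=d\log h/d\varphi$ is the weighted expansion. The weighted Raychaudhuri inequality \cite[Propositions 5.7 and 6.2]{LMO} gives
\begin{equation}\label{eq:Ray}
\frac{d\Theta}{d\varphi}\le-e^{4(1-\kappa)\Psi/\bar n}\cR-c\Theta^2\le-K-c\Theta^2+CE .
\end{equation}
Fix $x$ and put $I(x):=\int_0^{b(x)}E^qh\,dt+\iota(x)^{2q-1}$.

The first inequality in \eqref{eq:Ray} also holds for the value $\kappa=0$, with $c=1/\bar n$. Denote the corresponding quantities by $\Theta_0,\varphi_0$, and differentiate with respect to $\varphi_0$. For a large constant $C_2$, the function $z:=(\Theta_0-C_2)_+$ satisfies $z(0)\le C\iota$, and $z'\le CE-z^2/\bar n$ where $z>0$. The function $\tilde h:=he^{-C_2\varphi_0}$ satisfies $\tilde h'\le z\tilde h$. Therefore
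\[
(z^{2q-1}\tilde h)'\le\Bigl(CEz^{2q-2}-\Bigl(\frac{2q-1}{\bar n}-1\Bigr)z^{2q}\Bigr)\tilde h .
\]
Since $2q-1>\bar n$, Young's inequality gives $\int z^{2q}\tilde h\le CI$. Integrating $(\tilde h^{1/2q})'\le z\tilde h^{1/2q}$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:growth}
h(t')\le C\bigl(h(t)+I\bigr)\qquad\text{for }0\le t\le t'<b(x).
\end{equation}

Now suppose that $\varphi(t_1)=T'$ for some $t_1<b(x)$. Put $\epsilon:=\iota+C\int_0^{T'}E\,d\varphi$, with $C$ as in \eqref{eq:Ray}. The function
\[
y:=-\Theta-C\int_\varphi^{T'}E\,d\varphi
\]
satisfies $y\le-\Theta$ and $y(0)\ge\beta-\epsilon$. As long as $y\ge0$, it also satisfies $dy/d\varphi\ge K+cy^2$. If $\epsilon$ were small, $y$ would blow up by the time $T_{K,\beta-\epsilon}<T'$, which is impossible. So $\epsilon\ge C^{-1}$. By H\"older's inequality and $h(0)\le C$, this implies $\min_{[0,t_1]}h\le CI$.

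Then \eqref{eq:growth} gives $h(t')\le CI(x)$ for all $t'\in[t_1,b(x))$. We integrate over $t'$ and $x$. Injectivity of $\Phi$ bounds $\int I$ by the right-hand side of the claim.
\end{proof}

\subsection{The Hawking singularity theorems}

Assume the timelike bound $K$. Let $\Sigma$ be a closed $\beta$-contracting hypersurface that separates $M$ into two sides. Keeping $f$ unchanged near $\Sigma$, extend it to $M$ with $f^{-1}(0)=\Sigma$. If $\Sigma$ is compact, take $f=\pm1$ outside a compact set. Causal curves cross $\Sigma$ only towards $\{f>0\}$.

Let $D$ be the set of those $y\in\{f>0\}$ at which no past inextendible causal curve contained in $\{f\ge0\}$ ends. By (F1), $D$ is open, and causal curves from $\Sigma$ to a compact subset of $D$ have bounded $\tilde g$-length.

\begin{Proposition}[Maximizers in the Cauchy development]\label{pr:dev}
Each $y\in D$ is reached by a unit speed timelike geodesic that is normal to $\Sigma$ and has length $d_\Sigma(y)$. Every unit speed $C^1$ timelike curve $\gamma:[0,l]\to M$ from $\Sigma$ to $y$ with $l=d_\Sigma(y)$ satisfies $\varphi_\gamma(l)\le T_{K,\beta}$.
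\end{Proposition}

\begin{proof}
Take a compact neighborhood $B\subseteq D$ of $y$. Let $O$ be a relatively compact open set containing the closure of the union of all causal curves from $\Sigma$ to $B$. By \eqref{eq:iota} and the coarea formula, there are levels $\Gamma_\eps=\{f_\eps=s_\eps\}$, with $s_\eps\to0$, such that $\int_{\Gamma_\eps\cap O}\iota_\eps^{2q-1}\to0$.

Near $\Sigma\cap\overline O$, the function $f_\eps$ increases along $L_\eps$-causal curves. So limits of such curves starting on $\Gamma_\eps$ stay in $\{f\ge0\}$. By (F1), for small $\eps$, the $L_\eps$-causal curves in $\overline O$ from $\Gamma_\eps$ to $B$ have bounded $\tilde g$-length and stay uniformly away from $\partial O$.

Each point of $B$ is thus reached by an $L_{\eps,\sigma}$-maximizer among these curves. By (F2), it is a normal timelike geodesic without focal points before its end. Two different maximizers cannot meet at interior points, since this would produce a broken maximizer. Corollary \ref{cr:cpt} applies to their lifts, uniformly in $\eps$ and $\sigma$.

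Take $\sigma=0$. The maximizers to $y$ subconverge in $C^1$ to a unit speed normal geodesic. It is at least as long as any timelike curve from $\Sigma$ to $y$. By \eqref{eq:lsc}, its length is $d_\Sigma(y)$.

Now let $\gamma$ be as in the statement. Choose $\psi\ge0$ vanishing exactly on the image of $\gamma$, and fix $T'>T_{K,\beta}$. We apply Proposition \ref{pr:vol} to $L_{\eps,\sigma}$, where $b(x)$ is the supremum of the times at which $\gamma_x$ is a maximizer to a point of $B$. We have $E\le C(E_\eps+\sigma P_\eps)+o(1)$ and $\iota\le C(\iota_\eps+\sigma)$. Hence, as $\eps\to0$, the points of $B$ reached by a maximizer with $\varphi>T'$ have volume at most
\[
C\sigma^{n+1}+o(1).
\]

Put $r:=\sigma^{1+1/(2n)}$, and let $W_\sigma$ be the coordinate ball of radius $r/C$ about $\gamma(l-r)$. For large $C$, straight timelike segments join $\gamma(l-2r)$ to each point of $\overline{W_\sigma}$, and each such point to $y$. The volume of $W_\sigma$ is comparable to $\sigma^{n+1/2}$. So, for small $\sigma$ and then small $\eps$, some maximizer ending in $W_\sigma$ has $\varphi\le T'$.

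Let $\gamma_\sigma$ be a $C^1$-limit of these maximizers as $\eps\to0$. Comparison with $\gamma$, along which $\psi=0$, gives
\[
l-2r\le\int e^{-\sigma\psi}F(\dot\gamma_\sigma)\le\int F(\dot\gamma_\sigma)\le d_\Sigma(y)=l .
\]
Therefore $\int\psi(\gamma_\sigma)F(\dot\gamma_\sigma)\le Cr/\sigma\to0$. As $\sigma\to0$, the curves $\gamma_\sigma$ subconverge in $C^1$ to a unit speed timelike curve from $\Sigma$ to $y$ contained in $\{\psi=0\}$. This curve is $\gamma$, so $\varphi_\gamma(l)\le T'$. Finally, let $T'\downarrow T_{K,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H1}]
Each integral curve of a smooth timelike field meets $\Sigma$ exactly once. So $\Sigma$ separates $M$, and $D=\{f>0\}=I^+(\Sigma)$. Apply Proposition \ref{pr:dev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H2}]
We follow the classical Cauchy horizon argument \cite[Chapter 14]{ON}. We may assume that $\Sigma$ is connected. If it does not separate $M$, cut $M$ along $\Sigma$ and glue infinitely many copies, which gives a covering in which a lift of $\Sigma$ separates. All structures lift, and inextendible geodesics project to inextendible geodesics. So we assume that $\Sigma$ separates. Then $D\supseteq\{0<f<\delta\}$ for some $\delta>0$.

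Consider the maximizing geodesics to the points of $D$ constructed in Proposition \ref{pr:dev}. Suppose that their $\tilde g$-lengths are unbounded. By Corollary \ref{cr:cpt}, a sequence of them converges, in $C^1$ on compact intervals, to a normal unit speed geodesic of infinite $\tilde g$-length. This geodesic is inextendible and satisfies $\varphi\le T_{K,\beta}$, as required.

Suppose instead that the lengths are bounded. Then $\overline D$ is compact, and so is $\mathcal H:=\partial D\setminus\Sigma$. By Corollary \ref{cr:cpt} and lower semicontinuity of $d_\Sigma$, each point of $\mathcal H$ is reached by a maximizing geodesic that is $C^1$ and timelike up to its endpoint. The set $\mathcal H$ is nonempty. Otherwise, an inextendible timelike curve from $\Sigma$ would stay in $\overline D=D\cup\Sigma$, where causal curves from $\Sigma$ have bounded $\tilde g$-length.

Let $y$ minimize $d_\Sigma$ on $\mathcal H$. Since $y\notin D$, a past inextendible causal curve in $\{f\ge\delta\}$ ends at $y$. Take $y'\ne y$ on this curve. Then $y'\notin D$. If $y''\ll y'$ is close to $y'$, then $y''\ll y$ by Theorem \ref{th:push}. So $y''$ lies in the past of a point of $D$, and hence in $D$. This shows that $y'\in\mathcal H$.

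The maximizer to $y'$, followed by the causal curve from $y'$ to $y$, has length at least $d_\Sigma(y')\ge d_\Sigma(y)$. It is therefore a maximizer, and its second part has length zero. Its lift to $M\times\R$ is achronal and has a corner over $y'$. This contradicts Corollary \ref{cr:cpt}.
\end{proof}

\subsection{The Penrose singularity theorem}

\begin{proof}[Proof of Theorem \ref{th:P}]
By global hyperbolicity and (F1), the causal future of a compact set is closed. With Theorem \ref{th:push}, this gives $\partial I^+(S)=J^+(S)\setminus I^+(S)$. This set is a nonempty achronal topological hypersurface. It is noncompact. Otherwise, its projection along a timelike flow would be a compact open subset of the connected noncompact Cauchy hypersurface, as in \cite[Theorem 14.61]{ON}.

Fix $y_0\in\partial I^+(S)\setminus S$. We claim that a null geodesic with initial velocity $V^\pm$ joins $S$ to $y_0$ and has $\varphi\le1/(c\beta)$.

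For small $\delta>0$, the surfaces $S_s:=f^{-1}(s,0)$, $|s|\le\delta$, form a compact tube that does not contain $y_0$. By the definition of a trapped surface, each point of $S_s$ is joined by timelike curves to all earlier and all later leaves. Push-up gives $y_0\in I^+(S_{-\delta/2})$ and $y_0\notin J^+(S_\delta)$. Choose a small compact ball $W$ about $y_0$, disjoint from the tube, with
\[
W\subseteq I^+(S_{-\delta/2})\setminus J^+(S_\delta).
\]
Let $O$ be a relatively compact open neighborhood of the compact set $J^+(\bigcup_sS_s)\cap J^-(W)$. We keep $O$ fixed when shrinking $\delta$ and $W$.

By \eqref{eq:iota} and the coarea formula, there are $s_\eps\to0$ such that the tubes
\[
\Gamma_\eps:=\{f^2_\eps=s_\eps,\ |f^1_\eps|\le\delta\}
\]
satisfy $\int_{\Gamma_\eps}\iota_\eps^{2q-1}\to0$. By (F1) and non-total imprisonment, for small $\eps$, the $L_\eps$-causal curves in $\overline O$ from $\Gamma_\eps$ to $W$ have bounded $\tilde g$-length and stay uniformly away from $\partial O$.

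For $y\in W$, consider the curves of this kind that end at $y$ and start with the largest possible value $s(y)$ of $f^1_\eps$. We start each of them at its last point on that leaf. By the choice of $W$, we have $-\delta<s(y)<\delta$ for small $\eps$. No timelike curve in $O$ joins the leaf to $y$, since $s(y)$ could then be increased. By (F2), these curves are achronal in $O$ and are null normal geodesics without focal points before $y$. We parametrize them with initial velocity $V_\eps^\pm$. Corollary \ref{cr:cpt} bounds their velocities and affine lengths.

We check the remaining hypotheses of Proposition \ref{pr:vol}. If two of these geodesics meet at interior points, switching from one to the other shows that they start on the same leaf. The switched curve cannot be broken, so they coincide up to the meeting point. Thus $\Phi$ is injective. Before the first focal point, the variations within a leaf and $\dot\gamma$ span $\ker L_v(\dot\gamma)$. For the Jacobi field $J$ of a variation across the leaves, $L_v(\dot\gamma)J$ is the nonzero constant $-df_\eps^1(J(0))$. Thus $\Phi$ is an immersion.

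Let $T'>1/(c\beta)$. By Propositions \ref{pr:app} and \ref{pr:vol}, the volume of the points of $W$ reached with $\varphi>T'$ tends to $0$. So, for small $\eps$, one of these geodesics reaches $W$ with $\varphi\le T'$. Now let $\delta\to0$, $W\to\{y_0\}$ and $T'\to1/(c\beta)$, with $\eps\to0$ sufficiently fast. Corollary \ref{cr:cpt} gives a $C^1$-limit, which proves the claim. The limit geodesic avoids $I^+(S)$ by push-up, so it lies in $\partial I^+(S)$.

Finally, apply the claim to a sequence of points of $\partial I^+(S)$ leaving every compact set. By Corollary \ref{cr:cpt}, the resulting geodesics subconverge, in $C^1$ on compact intervals, to a null geodesic in $\partial I^+(S)$ of infinite $\tilde g$-length. It is future inextendible, starts with velocity $V^\pm$, and satisfies $\varphi\le1/(c\beta)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} M.~Braun, M.~S\'alamo Candal, \emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.
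\bibitem{BGG} S.~Burgos, L.~Garc\'ia-Heveling, M.~Graf, \emph{On the affine parametrization of null geodesics in low regularity}, arXiv:2608.24609.
\bibitem{CGHKS} M.~Calisti, M.~Graf, E.~Hafemann, M.~Kunzinger, R.~Steinbauer, \emph{Hawking's singularity theorem for Lipschitz Lorentzian metrics}, arXiv:2501.18450.
\bibitem{CMM} F.~Cavalletti, D.~Manini, A.~Mondino, \emph{On the geometry of synthetic null hypersurfaces}, arXiv:2506.04934.
\bibitem{CG} P.~T.~Chru\'sciel, J.~D.~E.~Grant, \emph{On Lorentzian causality with continuous metrics}, Class. Quantum Grav. 29 (2012), 145001.
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.
\bibitem{EMOO} D.~Er\"os, E.~Minguzzi, A.~Ohanyan, S.~Ohta, \emph{The Hawking and Penrose singularity theorems for low regularity Finsler spacetimes}, arXiv:2610.11911.
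\bibitem{Graf} M.~Graf, \emph{Singularity theorems for $C^1$-Lorentzian metrics}, Comm. Math. Phys. 378 (2020), 1417--1450.
\bibitem{GKOS} M.~Graf, E.-A.~Kontou, A.~Ohanyan, B.~Schinnerl, \emph{Hawking-type singularity theorems for worldvolume energy inequalities}, arXiv:2209.04347.
\bibitem{KRSV} M.~Kunzinger, M.~Reintjes, R.~Steinbauer, I.~Vega-Gonz\'alez, \emph{The Hawking singularity theorem for H\"older continuous metrics with $L^p$-bounded curvature}, arXiv:2604.27023.
\bibitem{LLS} C.~Lange, A.~Lytchak, C.~S\"amann, \emph{Lorentz meets Lipschitz}, Adv. Theor. Math. Phys. 25 (2021), 2141--2170.
\bibitem{LMO} Y.~Lu, E.~Minguzzi, S.~Ohta, \emph{Geometry of weighted Lorentz--Finsler manifolds I: singularity theorems}, J. Lond. Math. Soc. 104 (2021), 362--393.
\bibitem{Ray} E.~Minguzzi, \emph{Raychaudhuri equation and singularity theorems in Finsler spacetimes}, Class. Quantum Grav. 32 (2015), 185008.
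\bibitem{Cone} E.~Minguzzi, \emph{Causality theory for closed cone structures with applications}, Rev. Math. Phys. 31 (2019), 1930001.
\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.
\bibitem{PW} P.~Petersen, G.~Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.
\bibitem{Sae} C.~S\"amann, \emph{Global hyperbolicity for spacetimes with continuous metrics}, Ann. Henri Poincar\'e 17 (2016), 1429--1455.
\end{thebibliography}

\end{document}
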